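\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\exi}[1]{\operatorname{ex}(n,\{K_{r+1},K_{2,#1}\textnormal{-ind}\})}

\title{Ramsey graphs and graphs with no induced $K_{2,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t\ge3$ and let $G$ be a graph with $n$ vertices, $\alpha\binom n2$ edges and no induced $K_{2,t}$. Illingworth proved that $G$ contains $K_{r+1}$ whenever $R(t,r)\le\beta^2n$, where $\beta^2$ has order $\alpha^2$, and gave a similar condition for any subgraph $H$. We show that if $G$ is $H$-free, then deleting $O\bigl((R(K_{t-1},H)\log\log n)^{1/2}n^{3/2}\bigr)$ edges separates it into graphs with no independent $t$-set.

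For every $t\ge3$ and fixed $\alpha$, this gives the best possible constant in place of $\beta^2$, which is at least $\alpha$. When $\alpha$ may tend to zero, we determine the greatest number of edges in a $K_{r+1}$-free graph with no induced $K_{2,t}$, uniformly in $r$, up to a factor $O(\sqrt{\log\log n})$ for $t=3$ and $n^{o(1)}$ for $t=4$. For larger $t$ we determine it asymptotically in a polynomial range of $n$.
\end{abstract}

\section{Introduction}

Suppose that a graph $G$ has $n$ vertices and $\alpha\binom n2$ edges, and that none of its induced subgraphs is a $K_{2,t}$. Which subgraphs is it forced to contain, and how small can its clique number $\omega(G)$ be? We discuss constant $\alpha$ first and then allow $\alpha$ to tend to zero.

For $t=2$, Gy\'arf\'as, Hubenko and Solymosi~\cite{GHS} proved that $\omega(G)=\Omega(\alpha^2n)$ and that the quadratic dependence on $\alpha$ is correct. Holmsen~\cite{Hol} obtained $\omega(G)\ge(1-\sqrt{1-\alpha})^2n$. The optimal function of $\alpha$ is still unknown; see Fl{\o}ystad and Holmsen~\cite{FH}. Larger $t$ was considered by Loh, Tait, Timmons and Zhou~\cite{LTTZ} and then by Illingworth, whose theorem is the strongest earlier result of this kind that we know of. Below, $\{H-x\}$ is the family of vertex-deleted subgraphs of $H$, and $R$ denotes a Ramsey number.

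\begin{proposition}[Illingworth, \cite{Ill}]\label{ill}
Let $t\ge2$, let $G$ have $n$ vertices, $\alpha\binom n2$ edges and no induced $K_{2,t}$, and put
\[
\beta=\tfrac{t}{2\sqrt{t-1}}\Bigl[\sqrt{1-(1-2/t)^2\alpha}-\sqrt{1-\alpha}\Bigr].
\]
Then $G$ contains every graph $H$ with $R(K_t,\{H-x\})\le\beta^2n$. In particular, $\omega(G)\ge r+1$ if $R(t,r)\le\beta^2n$.
\end{proposition}

\noindent Here $\frac{t-1}{t^2}\alpha^2\le\beta^2\le\alpha^2$. We show that for $t\ge3$ the true dependence on $\alpha$ is linear, and we find the optimal function.

\begin{definition}
For $x>0$ let $\psi(x)=kx^2+(1-kx)^2$, where $k=\lfloor1/x\rfloor$. The function $\psi$ is an increasing bijection from $(0,1]$ to itself, and we write $\gamma$ for its inverse.
\end{definition}

\noindent Thus $\psi(x)$ is the greatest limiting density of a disjoint union of cliques of size at most $xn$.

\begin{theorem}\label{dense}
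Fix $t\ge3$, $\alpha\in(0,1)$ and $\eps>0$, and let $n$ be large. Consider the graphs $G$ with $n$ vertices, at least $\alpha\binom n2$ edges and no induced $K_{2,t}$. If $R(t,r)\le(\gamma(\alpha)-\eps)n$, then all of them have $\omega(G)\ge r+1$. If $R(t,r)\ge(\gamma(\alpha)+\eps)n$, then one of them has $\omega(G)\le r$.
\end{theorem}

\noindent We always have $\gamma(\alpha)\ge\alpha>\beta^2$. For example, when $t=3$ and $\alpha=1/2$, the constant $\beta^2=0.078\ldots$ is replaced by $1/2$.

Results for small $\alpha$ are best expressed through the induced Tur\'an number $\operatorname{ex}(n,\{H,F\textnormal{-ind}\})$ of~\cite{LTTZ}. This is the largest size of an $n$-vertex graph with no copy of $H$ and no induced copy of $F$. Much recent work takes $H$ to be complete bipartite; see for instance~\cite{HMST}. We take $H=K_{r+1}$, where $r$ may grow with $n$. For $r\ge2$ and $n\ge R(t,r)$, two simple constructions (Section~\ref{turan}) and Proposition~\ref{ill} give
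\begin{equation}\label{old}
c_t\bigl(R(t,r)\,n+r^{1/2}n^{3/2}\bigr)\le\exi t\le C_t\,R(t,r)^{1/2}n^{3/2}.
\end{equation}
These bounds can differ by a power of $n$. For $t=3$ we show that the lower one is essentially the truth.

\begin{theorem}\label{three}
There are absolute constants $c,C>0$ such that, for all $r\ge2$ and $n\ge\max\{16,R(3,r)\}$,
\[
c\Bigl(\frac{r^2n}{\log r}+\sqrt r\,n^{3/2}\Bigr)\le\exi3\le C\Bigl(\frac{r^2n}{\log r}+\sqrt{r\log\log n}\;n^{3/2}\Bigr).
\]
\end{theorem}

\noindent For general $t$, the upper bound in \eqref{old} is $r^{(t-1)/2+o(1)}n^{3/2}$. After separating off the contribution of Ramsey graphs, we at least halve this exponent of $r$.

\begin{theorem}\label{general}
For all $t\ge3$ and $\eps>0$ there is $C$ such that, for all $r\ge2$ and $n\ge16$,
\[
\exi t\le\bigl(\tfrac12+\eps\bigr)\,\psi\bigl(\tfrac{R(t,r)}n\bigr)\,n^2+r^{\frac{\lceil t/2\rceil-1}2+\eps}\,n^{3/2}e^{C(\log\log n)^2}.
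\]
\end{theorem}

\noindent The first term is at most $(\frac12+\eps)R(t,r)n$, so for $t=4$ this matches the lower bound in \eqref{old} up to a factor $n^{o(1)}$. For every $t$ it gives an asymptotic formula.

\begin{corollary}\label{asymp}
Fix $t\ge3$ and $\eps>0$. If $r\to\infty$ and $R(t,r)\le n\le r^{\lfloor3t/2\rfloor-1-\eps}$, then
\[
\exi t=\bigl(\tfrac12+o(1)\bigr)\,\psi\bigl(\tfrac{R(t,r)}n\bigr)\,n^2.
\]
For $t=3$ and $t=4$ the exponent $\lfloor3t/2\rfloor-1$ cannot be increased.
\end{corollary}

\noindent One would like to know whether the lower bound in \eqref{old} is always tight up to a constant depending on $t$. We do not settle this. For $t\ge5$ a power of $r$ remains between the bounds when $n$ is beyond the range of Corollary~\ref{asymp}. Also, our bounds contain factors growing slowly with $n$, so the upper bound in \eqref{old} remains the better one when $r$ is fixed and $n\to\infty$.

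\section{Notation, main result and organisation}

We write $\Gamma(v)$ for the neighbourhood of $v$ and say that $v$ \emph{misses} the vertices outside $\Gamma(v)$, including $v$ itself. A \emph{missing edge} is a pair $e=uv$ of distinct non-adjacent vertices, and $S(e)=\Gamma(u)\cap\Gamma(v)$. If $G$ has no induced $K_{2,t}$, then $S(e)$ has no independent $t$-set. The number $R(K_t,\mathcal H)$ is the least $N$ such that every $N$-vertex graph has an independent $t$-set or a subgraph in $\mathcal H$. Logarithms are natural.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $t\ge3$, let $H$ be a graph, and put $R=R(K_t,\{H-x\})$ and $m=R(K_{t-1},H)$. Let $G$ have $n\ge16$ vertices, $\alpha\binom n2$ edges and no induced $K_{2,t}$.

If $G$ is $H$-free, then $V(G)$ has a partition into sets of size at most $R$, none containing an independent $t$-set, such that at most $C\sqrt{m\log\log n}\;n^{3/2}$ edges join different parts. In particular, $G$ contains $H$ whenever
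\[
R+3C\sqrt{mn\log\log n}\le\alpha n.
\]
\end{theorem}

\noindent In contrast with Proposition~\ref{ill}, it is only the Ramsey number of $K_{t-1}$ that has to be compared with $\alpha^2n$.

By convexity, $\psi(x)$ is the maximum of $\sum x_i^2$ subject to $\sum x_i\le1$ and $0\le x_i\le x$. It follows that $x/2\le\psi(x)\le x$ for $x\le1$, and that $\psi(ax)\le a^2\psi(x)$ for $a\ge1$. Moreover, at most $\frac12\psi(R/n)n^2$ edges lie inside the parts of a partition into sets of size at most $R$. Taking $H=K_{r+1}$ in Theorem~\ref{main} therefore gives
\begin{equation}\label{upper}
\exi t\le\tfrac12\psi\bigl(\tfrac{R(t,r)}n\bigr)n^2+C\sqrt{R(t-1,r+1)\log\log n}\;n^{3/2}.
\end{equation}

To compare the two terms we use known Ramsey estimates. For fixed $s\ge2$, Erd\H{o}s and Szekeres~\cite{ES} showed that $R(s,r)=O_s(r^{s-1})$. Brada\v{c}~\cite{Bra} proved that $R(s,r)=\Omega_s(r^{s-1}/(\log r)^{2s-4})$, the case $s=4$ being due to Mattheus and Verstraete~\cite{MV}. Hence
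\begin{equation}\label{ramsey}
R(s,r)=r^{s-1+o(1)}\qquad\text{as }r\to\infty.
\end{equation}
We also use $R(3,r)=\Theta(r^2/\log r)$~\cite{AKS,Kim}.

Sections~\ref{cliques} and~\ref{turan} contain the constructions and deduce Theorems~\ref{dense} and~\ref{three} and Corollary~\ref{asymp}. Theorem~\ref{main} is proved in Section~\ref{proof}, and Theorem~\ref{general} in Section~\ref{improve}.

\section{Clique numbers of dense graphs with no induced $K_{2,t}$}\label{cliques}

Since $R(t,r)<R(t,r+1)$, there is a $K_{r+1}$-free graph $Q$ on $R(t,r)$ vertices with no independent $t$-set. Each vertex of $Q$ misses at most $R(t-1,r+1)$ vertices. Form an $n$-vertex graph from $\lfloor n/R(t,r)\rfloor$ disjoint copies of $Q$ and one further induced subgraph of $Q$. It has no induced $K_{2,t}$, because $K_{2,t}$ is connected and has an independent $t$-set. So
\begin{equation}\label{lower}
\exi t\ge\tfrac12\psi\bigl(\tfrac{R(t,r)}n\bigr)n^2-\tfrac12R(t-1,r+1)\,n.
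\end{equation}

\begin{proof}[Proof of Theorem~\ref{dense}]
We may assume that $0<\gamma(\alpha)-\eps$ and $\gamma(\alpha)+\eps<1$. In the second assertion we may take the least admissible $r$. In both assertions we then have $R(t,r-1)\le n$, so \eqref{ramsey} gives $R(t-1,r+1)\le n^{1-1/(t-1)+o(1)}$. By \eqref{upper} and \eqref{lower},
\[
\exi t=\tfrac12\psi\bigl(\tfrac{R(t,r)}n\bigr)n^2+o(n^2).
\]
Both assertions follow, since $\psi(\gamma(\alpha)-\eps)<\alpha<\psi(\gamma(\alpha)+\eps)$.
\end{proof}

\section{Tur\'an number for no $K_{r+1}$ and no induced $K_{2,t}$}\label{turan}

We first justify the lower bound in \eqref{old}. Every $t$ vertices of $Q$ span an edge, so the graph above has $\Omega_t(R(t,r)n)$ edges when $n\ge R(t,r)$.

The other term comes from a standard blow-up (compare~\cite{GHS}). Let $s=\lfloor r/2\rfloor$ and $N=\lfloor n/s\rfloor$, and take a bipartite graph with $N$ vertices, $\Omega(N^{3/2})$ edges and no $4$-cycle. Replace each vertex by a clique of size $s$ and each edge by a complete bipartite graph, and add isolated vertices to reach $n$. The result is $K_{r+1}$-free, has no induced $C_4$, and has $\Omega(\sqrt r\,n^{3/2})$ edges.

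Theorem~\ref{three} now follows from \eqref{old} and \eqref{upper}, as $R(2,r+1)=r+1$.

\begin{proof}[Proof of Corollary~\ref{asymp}]
The claimed main term has order $R(t,r)n=r^{t-1+o(1)}n$, so the lower bound follows from \eqref{ramsey} and \eqref{lower}. For the upper bound apply Theorem~\ref{general} with an arbitrarily small $\eps'<\eps/2$. Since $\lceil t/2\rceil+\lfloor3t/2\rfloor=2t$, its second term is at most $r^{t-1-\eps/2+\eps'+o(1)}n$, which is negligible.

For $t\in\{3,4\}$ we have $\lfloor3t/2\rfloor-1=2t-3$, and $R(t,r)n=o(\sqrt r\,n^{3/2})$ once $n\ge r^{2t-3+\eps}$. So the formula fails there, by \eqref{old}.
\end{proof}

\section{Proof of main result}\label{proof}

Like the arguments of Holmsen~\cite{Hol} and Illingworth~\cite{Ill}, ours ends by counting missing edges inside neighbourhoods. Their count allows each missing edge about $R$ common neighbours. We show that, once one nearly complete set is put aside in each neighbourhood, half of the missing edges have only $O(m\log\log n)$ common neighbours. The proof passes repeatedly to neighbourhoods. This device is familiar from the study of Terwilliger graphs~\cite{BCN}, and the blocks below are analogous to the symplecta of incidence geometry.

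Throughout this section $G$ is $H$-free and has no induced $K_{2,t}$. Any $m$ vertices contain an independent $(t-1)$-set. Consequently, cliques have fewer than $m$ vertices and, for every missing edge $e$,
\begin{equation}\label{near}
\text{each vertex of $S(e)$ misses at most $m$ vertices of $S(e)$.}
\end{equation}

\begin{lemma}\label{blocks}
There is a family of vertex sets, called \emph{blocks}, with the following properties.
\begin{enumerate}
\item[(a)] Distinct blocks intersect in a clique.
\item[(b)] If $T$ is a block and $w\notin T$, then $\Gamma(w)\cap T$ is a clique. Equivalently, a block which contains a missing edge $e$ contains $S(e)$.
\item[(c)] Every missing edge $e$ with $|S(e)|\ge10m$ lies in a block.
\item[(d)] Each vertex of a block $T$ misses at most $23m$ vertices of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $S=S(e)$, let $\bar S$ consist of the vertices with at least $m$ neighbours in $S$. If $w\in\bar S$, then $\Gamma(w)\cap S$ contains a missing edge $f$. By \eqref{near}, $|S\setminus S(f)|\le2m$ and $w$ misses at most $m$ vertices of $S(f)$. Thus
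\begin{equation}\label{3m}
\text{each vertex of $\bar S$ misses at most $3m$ vertices of $S$.}
\end{equation}
Call $S=S(e)$ \emph{big} if $|S|\ge10m$. The blocks are the sets $\bar S$ with $S$ big, together with the empty set. A big set $S=S(e)$ satisfies $S\cup e\subseteq\bar S$, which gives (c).

Let $S$ be big and let $f$ be a missing edge in $\bar S$. By \eqref{3m}, $|S\setminus S(f)|\le6m$. So every vertex of $S(f)$ has at least $3m$ neighbours in $S$, giving (b). Suppose that $f$ also lies in $\bar{S'}$, with $S'$ big. Any $w\in\bar S$ has at least $|S|-9m\ge m$ neighbours in $S(f)$, so by \eqref{3m} it misses at most $3m$ vertices of $S(f)$. It therefore misses at most $9m$ vertices of $S'$, and lies in $\bar{S'}$. By symmetry $\bar S=\bar{S'}$, giving (a).

For (d), choose a largest big set $S$ with $\bar S=T$. By (a), every missing edge $f$ in $T$ has $|S(f)|\le|S|$. The set $S$ contains $k\ge(|S|-m)/2$ disjoint missing edges $f$, and each vertex of $T$ lies in $S(f)$ for all but at most $3m$ of them. Hence $|T|(k-3m)\le k|S|$, and
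\[
|T|\le|S|\,\frac{|S|-m}{|S|-7m}\le|S|+20m.
\]
Together with \eqref{3m}, this gives (d).
\end{proof}

We record a consequence of (a). If $|X|=N\ge1$, then
\begin{equation}\label{large}
\text{fewer than $\sqrt{N/m}$ blocks have $|T\cap X|\ge2\sqrt{mN}$, and these satisfy $\textstyle\sum|T\cap X|\le2N$.}
\end{equation}
Indeed, take $q\le\lceil\sqrt{N/m}\rceil$ such blocks. Each shares fewer than $\sqrt{mN}$ vertices with the others, so $2q\sqrt{mN}\le\sum|T\cap X|<2N$. This forces $q<\sqrt{N/m}$.

For each $U\subseteq V(G)$ fix a block $T(U)$ whose intersection with $U$ is largest, and put
\[
\nu(U)=|U\setminus T(U)|,\qquad U_x=U\cap\Gamma(x).
\]
The function $\nu$ is monotone under inclusion. Let $M(U)$ be the set of missing edges which lie in $U$ but not in $T(U)$.

\begin{lemma}\label{count}
If $|U|\ge100m$, then $|M(U)|\ge|U|\nu(U)/20$. Furthermore, every $U$ satisfies
\[
\sum_{x\in U}\nu(U_x)^3\le400m|U|^3.
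\]
\end{lemma}

\begin{proof}
Let $|U|\ge100m$. If $|T(U)\cap U|\ge|U|/10$, then by Lemma~\ref{blocks}(b) each vertex of $U\setminus T(U)$ misses at least $|U|/20$ vertices of $T(U)\cap U$, which suffices. Otherwise, by (b) and (c), every missing edge has fewer than $|U|/10$ common neighbours in $U$. The vertices of degree at least $0.55|U|$ in $G[U]$ then form a clique. So $U$ contains at least $|U|^2/5$ missing edges, and at most $|U|^2/200$ of these lie in $T(U)$. This proves the first claim.

For the second, the vertices $x$ with $|U_x|<100m$ contribute at most $100m|U|^3$. Consider pairs $(e,w)$, where $e$ is a missing edge in $U$, $w\in U$, and no block contains $e\cup\{w\}$. By (b) and (c), each such $e\cup\{w\}$ has fewer than $10m$ common neighbours. Let $|U_x|\ge100m$ and $e\in M(U_x)$. A block containing $e$ differs from $T(U_x)$, so it has at most $(|U_x|+m)/2$ vertices in $U_x$. Hence $U_x$ contains at least $|M(U_x)||U_x|/3\ge\nu(U_x)^3/60$ of our pairs. These $x$ therefore contribute at most $60\cdot10m\cdot|U|^3/2$.
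\end{proof}

The next lemma counts blocks by an encoding in the spirit of Kleitman and Winston~\cite{KW}. It is important that the bound does not depend on $m$. Put $h(y)=m(8^{12}+100\log\log y)$.

\begin{lemma}\label{few}
If $y\ge3$ and $|Y|\le my$, then at most $y^5$ blocks have more than $h(y)$ vertices in $Y$.
\end{lemma}

\begin{proof}
We induct on $\lfloor y\rfloor$. For $y\le8^{12}$ there are no such blocks, so let $y>8^{12}$ and $z=y^{3/4}$. By Lemma~\ref{count}, every non-empty $X\subseteq Y$ has a vertex $x$ with $\nu(X_x)\le8my^{2/3}\le mz$. We can therefore order $Y$ so that the later neighbours of each $x$ are covered by one block $T_x$ and a set $Y(x)$ of size at most $mz$.

Let $T$ be a block with $|T\cap Y|>h(y)$, and let $x$ be one of the first $m$ vertices of $T\cap Y$. By Lemma~\ref{blocks}(a) and (d), either $T=T_x$ or $|T\cap Y(x)|>h(y)-25m\ge h(z)$. Each $x$ thus arises from at most $1+z^5$ blocks. The number of blocks is at most $|Y|(1+z^5)/m\le y^5$.
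\end{proof}

We come to the central step. Let $\Lambda=C_1m\log\log n$, where $C_1$ is a large absolute constant, and write $s_U(e)=\min\{|S(e)\cap U|,\Lambda\}$.

\begin{lemma}\label{key}
Every $U\subseteq V(G)$ satisfies $\sum_{e\in M(U)}s_U(e)\le\frac13\Lambda|M(U)|$.
\end{lemma}

\begin{proof}
Let $y_0$ be a large absolute constant and $\lambda_0=\Lambda/4$. For $k\ge1$ define
\[
y_k=y_{k-1}^{21/20},\qquad\eps_k=3000\,y_{k-1}^{-1/2},\qquad D_k=3m+\eps_k\Lambda,\qquad\lambda_k=\lambda_{k-1}+2D_k.
\]
We choose $y_0\ge3200^{20}$ so that $\sum\eps_k\le1/100$. We stop at the first $k$ with $y_k\ge n$, which is $O(\log\log n)$. For large $C_1$ we then have $\lambda_k\le\Lambda/3$ throughout, as well as $h(n)\le\Lambda/100$ and $m(y_0+1)\le\Lambda/4$.

We prove by induction on $|U|$ that
\begin{equation}\label{ind}
\nu(U)\le my_k\quad\Longrightarrow\quad\sum_{e\in M(U)}s_U(e)\le\lambda_k|M(U)|.
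\end{equation}
Let $X=U\setminus T(U)$ and $N=|X|$, and take the least $k$ with $N\le my_k$. Each $e\in M(U)$ has an end in $X$, so it has fewer than $m$ common neighbours in $T(U)$. If $k=0$, then $s_U(e)\le N+m\le\lambda_0$ and we are done. So let $k\ge1$ and $y=y_{k-1}$, so that $my<N\le my^{21/20}$.

Call $x\in X$ a \emph{hub} if $\nu(U_x)>my$. Since $U_x\cap T(U)$ is a clique, a hub has $\nu(X_x)\ge my/2$. By Lemma~\ref{count} there are at most $3200my^{3/20}\le my^{1/5}$ hubs.

Call a block \emph{exceptional} if it contains more than $\Lambda/100$ hubs, or if it equals $T(U_x)$ for more than $m$ vertices $x\in X$. By Lemma~\ref{few} there are at most $y+N/m\le2N/m$ exceptional blocks. By \eqref{large}, their intersections with $X$ have total size at most $6N\sqrt{N/m}$. Call $e\in M(U)$ exceptional if it lies in an exceptional block. By Lemmas~\ref{blocks}(d) and~\ref{count}, the number of exceptional $e$ is at most
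\begin{equation}\label{exc}
23m\cdot6N\sqrt{N/m}\le\eps_kN^2/20\le\eps_k|M(U)|.
\end{equation}

For $x\in X$ we have $M(U_x)\subseteq M(U)$, again because $U_x\cap T(U)$ is a clique. For $e\in M(U)$ let
\[
X_e=\{x\in X:e\in M(U_x)\},\qquad\sigma_e=\min\{|X_e|,\Lambda\}.
\]
As $X_e\subseteq S(e)\cap U$, \eqref{near} gives $s_{U_x}(e)\ge\sigma_e-m$ for $x\in X_e$. Put $\lambda(x)=\lambda_k$ if $x$ is a hub and $\lambda(x)=\lambda_{k-1}$ otherwise. Applying \eqref{ind} to each $U_x$ with $x\in X$ and summing, we obtain
\begin{equation}\label{sum}
\sum_{e\in M(U)}w_e\le0,\qquad\text{where }w_e=\sum_{x\in X_e}\bigl(\sigma_e-m-\lambda(x)\bigr).
\end{equation}

Let $\theta=\lambda_k-D_k+m$, so $\Lambda/4\le\theta\le\Lambda/3$. Suppose that $e$ is not exceptional. If $|X_e|\ge\Lambda/50$, then $e$ and $X_e$ lie in a non-exceptional block, so at most half of $X_e$ consists of hubs. Therefore
\[
w_e\ge|X_e|(\sigma_e-\theta)\ge\theta(\sigma_e-\theta),
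\]
because $|X_e|-\theta$ and $\sigma_e-\theta$ have the same sign. If $|X_e|<\Lambda/50$, then $w_e\ge-\Lambda^2/100\ge\theta(\sigma_e-\theta)$ as well. A vertex $x\in(S(e)\cap U)\setminus X_e$ either lies in $T(U)$, or lies in $X$ and has $T(U_x)$ equal to the unique block containing $e$. There are at most $m$ vertices of each kind, so $\sigma_e\ge s_U(e)-2m$. Hence
\[
w_e\ge\theta\bigl(s_U(e)-2m-\theta\bigr)\qquad\text{if $e$ is not exceptional.}
\]
For exceptional $e$ we use the crude bound
\[
w_e\ge|X_e|(\sigma_e-\Lambda/2)\ge-\Lambda^2/16\ge\theta\bigl(s_U(e)-\Lambda-\theta\bigr).
\]
Substituting these into \eqref{sum} and using \eqref{exc} gives
\[
\sum_{e\in M(U)}s_U(e)\le(\theta+2m+\eps_k\Lambda)|M(U)|=\lambda_k|M(U)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $m\le n$, as otherwise the partition into singletons works. Write $T_x=T(\Gamma(x))$ and $\nu_x=\nu(\Gamma(x))$. By Lemma~\ref{key}, at least half of the $e\in M(\Gamma(x))$ have fewer than $\Lambda$ common neighbours in $\Gamma(x)$. By \eqref{near} these have $|S(e)|<2\Lambda$, so each lies in fewer than $2\Lambda$ neighbourhoods. Hence $\sum_x|M(\Gamma(x))|\le2\Lambda n^2$. Lemma~\ref{count} now gives $\sum_x\nu_x^2\le(40\Lambda+100m)n^2$, and so
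\[
\sum_x\nu_x=O\bigl(\sqrt\Lambda\,n^{3/2}\bigr).
\]

Call a block \emph{large} if it has at least $2\sqrt{mn}$ vertices. In each large block $T$ choose a missing edge $e$, and let $V_T\subseteq T$ be the set of vertices of $S(e)$ lying in no other large block. For the other blocks put $V_T=\emptyset$. The sets $V_T$ are disjoint. They contain no independent $t$-set and no member of $\{H-x\}$, so $|V_T|<R$. Our partition consists of the non-empty sets $V_T$, with the remaining vertices as singletons.

By \eqref{large} and Lemma~\ref{blocks}(d), every block satisfies $|T\setminus V_T|\le47\sqrt{mn}$. So each $x$ sends at most $\nu_x+47\sqrt{mn}$ edges outside $V_{T_x}$. Any other edge $xy$ has $y\in V_{T_x}$ and $x\in V_{T_y}$. If it joins different parts, then $T_x$ and $T_y$ are distinct large blocks, so $x\notin T_x$ and $x$ has fewer than $m$ neighbours in $T_x$. There are at most $mn$ such edges. Altogether $O(\sqrt\Lambda\,n^{3/2})$ edges join different parts, as required.

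Finally, the partition shows that an $H$-free $G$ has $\alpha(n-1)\le R-1+2C\sqrt{mn\log\log n}$, which gives the last assertion.
\end{proof}

\section{Improvement when $H$ is a clique}\label{improve}

We now prove Theorem~\ref{general}. Let $G$ be a $K_{r+1}$-free graph on $n$ vertices with no induced $K_{2,t}$. We may assume that $\eps<1$ and that $n$ is large. In this section
\[
j=\lceil t/2\rceil,\qquad\eta=\eps/100,\qquad m=\lceil C_0r^{j-1+\eps}\rceil,
\]
where $C_0$ is large in terms of $t$ and $\eps$. For this value of $m$ the property \eqref{near} is no longer available, and we use an averaged form of it.

Call a vertex set $W$ \emph{tight} if, for all $A,B\subseteq W$ of size at least $m$, at most $\eta|A||B|$ pairs in $A\times B$ are non-adjacent. Here a pair $(a,a)$ counts as non-adjacent. Subsets of tight sets are tight, and so are all sets of fewer than $m$ vertices, including cliques. Let $A^*$ be the set of vertices with at least $0.9|A|$ neighbours in $A$.

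\begin{lemma}\label{tight}
The set $S(e)$ is tight for every missing edge $e$, and $A^*$ is tight whenever $|A|\ge m$.
\end{lemma}

\begin{proof}
Let $a=\lfloor\eta m/2\rfloor$. We claim that if $A,B\subseteq S(e)$ have size at least $a$, then at most $\frac\eta2|A||B|$ pairs in $A\times B$ are non-adjacent. By averaging we may take $|A|=|B|=a$. Suppose that the claim fails. We use dependent random choice~\cite{FS}.

Let $\rho=R(j,r+1)+j=O_t(r^{j-1})$ and $k=\lceil j^2/\eps\rceil$. Call a $j$-subset of $A$ bad if fewer than $\rho$ vertices of $B$ miss all its members. Pick $k$ vertices of $B$ independently at random, and let $A'$ be the set of vertices of $A$ missing all of them. By convexity, $\mathbb E|A'|\ge(\eta/2)^ka\ge\rho+1$. The expected number of bad sets in $A'$ is at most $a^j(\rho/a)^k\le1$. Deleting a vertex from each bad set, we find $\rho$ vertices of $A$ containing no bad set. They include an independent $j$-set $I$, and the vertices of $B\setminus I$ missing all of $I$ include another. So $S(e)$ has an independent set of size $2j\ge t$. This contradiction proves the claim and the first assertion.

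Now let $|A|\ge m$. Then $A$ contains at least $(|A|-r)/2\ge0.45|A|$ disjoint missing edges $e$, and any two vertices of $A^*$ lie in $S(e)$ for at least half of them. Let $B,B'\subseteq A^*$ have size at least $m$. For each $e$, at most $\frac\eta2|B||B'|$ non-adjacent pairs of $B\times B'$ lie in $S(e)$. This follows from the claim if both $B\cap S(e)$ and $B'\cap S(e)$ have size at least $a$, and is trivial otherwise. Averaging over $e$ shows that $A^*$ is tight.
\end{proof}

We will use the following two consequences repeatedly.
\begin{enumerate}
\item[(T1)] If $W$ is tight and $A\subseteq W$ has $|A|\ge m$, then fewer than $m$ vertices of $W$ miss more than $\eta|A|$ vertices of $A$.
\item[(T2)] If $W$ and $Z$ are tight and $|W\cap Z|\ge m$, then the tight set $(W\cap Z)^*$ omits fewer than $m$ vertices of each of $W$ and $Z$.
\end{enumerate}

\begin{lemma}\label{orient}
Let $Z$ and $Z'$ be disjoint tight sets such that no tight set contains $10m$ vertices of each. Then the edges between $Z$ and $Z'$ can be oriented with all out-degrees at most $100m$. In particular, $e(Z,Z')\le100m(|Z|+|Z'|)$.
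\end{lemma}

\begin{proof}
Otherwise there are $A\subseteq Z$ and $B\subseteq Z'$ such that the bipartite graph between them has minimum degree greater than $100m$. By (T1), all but at most $m(|A|+|B|)$ pairs $(a,b)\in A\times B$ are such that $a$ is adjacent to at least half of $\Gamma(b)\cap A$ and $b$ is adjacent to at least half of $\Gamma(a)\cap B$. Such a pair must be an edge, or else $S(ab)$ would have $50m$ vertices in each of $Z$ and $Z'$. So at most $|A||B|/50$ pairs in $A\times B$ are non-adjacent. The tight set $A^*$ then contains four fifths of $B$ and all but $m$ vertices of $A$, a contradiction.
\end{proof}

A set $L$ is \emph{$\delta$-sparse} if $2e(G[L])\le\delta|L|^2$. A tight subset of such a set has size at most $\max\{m,2\sqrt\delta|L|\}$. The following converse is essentially an argument of Gy\'arf\'as, Hubenko and Solymosi~\cite{GHS}.

\begin{lemma}\label{ghs}
If $0<\delta<1$ and $L$ is not $\delta$-sparse, then $L$ has a tight subset of size at least $\delta^3|L|/50$.
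\end{lemma}

\begin{proof}
Take $L'\subseteq L$ inducing minimum degree at least $\delta|L|/2$, and a largest independent set $I\subseteq L'$. Let $q=\lceil4/\delta\rceil\le5/\delta$. If $|I|\ge q$, then the neighbourhoods in $L$ of $q$ vertices of $I$ have total size at least $2|L|$, so two of them share at least $|L|/q^2$ vertices. Otherwise $L'$ is covered by at most $q^2$ tight sets. These are the sets $S(uv)$ for distinct $u,v\in I$ and, for each $u\in I$, the clique formed by $u$ and the vertices of $L'$ whose only neighbour in $I$ is $u$.
\end{proof}

\begin{lemma}\label{outside}
There is $\kappa=\kappa(t)\ge1$ such that the following holds. Let $Z$ be tight, let $Y$ be disjoint from $Z\cup Z^*$, and suppose that each vertex of $Y$ has at least $p|Z|$ neighbours in $Z$, where $0<p\le1$. Then $p^2\min\{|Y|,|Z|\}\le\kappa m$.
\end{lemma}

\begin{proof}
Suppose that $p^2|Y|$ and $p^2|Z|$ both exceed $\kappa m$, with $\kappa$ large. No tight set contains $10m$ vertices of each of $Y$ and $Z$. Indeed, (T2) would then give a tight set containing $9m$ vertices of $Y$ and all but $m$ vertices of $Z$, and (T1) would put a vertex of $Y$ in $Z^*$.

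Remove tight subsets of size at least $\sqrt{m|Y|}$ from $Y$ for as long as possible. By Lemma~\ref{orient}, the removed sets send at most
\[
100|Z|\sqrt{m|Y|}+100m|Y|\le p|Y||Z|/2
\]
edges to $Z$, so at least half of $Y$ remains. Call a vertex \emph{heavy} if it has more than $|Z|/(4t)$ neighbours in $Z$. From what remains choose $Y'$, with $|Y'|\ge|Y|/4$, such that all or none of its vertices are heavy. In the first case we may assume that $p\ge1/(4t)$. Tight subsets of $Y'$ have size less than $4p|Y'|/\sqrt\kappa$.

Let $Z'$ be the set of vertices of $Z$ missing at most $\eta|Z|$ vertices of $Z$. By (T1), each vertex of $Y'$ has at least $p|Z|/2$ neighbours in $Z'$. So the vertices $z\in Z'$ with $|\Gamma(z)\cap Y'|\ge p|Y'|/4$ send at least $p|Y'||Z|/4$ edges to $Y'$. For each such $z$, the set $\Gamma(z)\cap Y'$ has at least $2t^2$ vertices and is $\frac1{2t^2}$-sparse by Lemma~\ref{ghs}. Thus, for $i\le t$, at least half of its ordered $i$-tuples form independent $i$-sets. By convexity,
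\begin{equation}\label{common}
\text{some independent $i$-set in $Y'$ has at least $\tfrac12(p/4)^i|Z|$ common neighbours in $Z'$.}
\end{equation}
In the heavy case take $i=t$. There are more than $r$ common neighbours, so two are non-adjacent and we have an induced $K_{2,t}$.

Hence no vertex of $Y'$ is heavy. Suppose that $e$ is a missing edge in $Z'$ and that $I\subseteq S(e)\cap Y'$ is an independent set with $|I|\le j$. At least half of $Z$ lies in $S(e)$ and has no neighbour in $I$, so
\begin{equation}\label{level}
|Z|<2R(t-|I|,r+1).
\end{equation}
This is impossible for $|I|=j$, as $|Z|>\kappa r^{j-1}$. So the common neighbours in \eqref{common} form a clique when $i=j$, and $p^j|Z|\le2\cdot4^jr$. It follows that
\[
(\kappa r^{j-1})^j\le(p^2|Z|)^j\le4^{2j+1}r^2|Z|^{j-2}.
\]
For $j=2$ this is a contradiction. For $j\ge3$ it gives $|Z|\ge\kappa r^{j+1}$, so \eqref{level} is impossible even for $|I|=j-1$. Every missing edge in $Z'$ therefore has fewer than $R(j-1,r+1)=O_t(r^{j-2})$ common neighbours in $Y'$. On the other hand, by Tur\'an's theorem the neighbourhood in $Z'$ of each vertex of $Y'$ contains at least $p^2|Z|^2/(16r)$ missing edges. Double counting gives $p^2|Y|=O_t(r^{j-1})$, a contradiction for large $\kappa$.
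\end{proof}

For each $U\subseteq V(G)$ fix a \emph{greedy partition} $Z_1,Z_2,\dots$, in which $Z_i$ is a largest tight subset of $U\setminus(Z_1\cup\dots\cup Z_{i-1})$. Let $F_U$ be the graph on $U$ formed by the edges between different parts. By (T2) and the choice of $Z_i$,
\begin{equation}\label{greedy}
\text{if $W\subseteq Z_i\cup Z_{i+1}\cup\cdots$ is tight and $|W\cap Z_i|\ge m$, then $|W\setminus Z_i|<2m$.}
\end{equation}
In particular, Lemma~\ref{orient} applies to any two parts.

\begin{lemma}\label{rare}
Let $|U|=N$ and $D\ge6\sqrt{\kappa mN}$. Then $O_t(mN^2/D^2)$ vertices have a tight set of size at least $D$ in their $F_U$-neighbourhood.
\end{lemma}

\begin{proof}
We may assume that $m\le N$. Let $W\subseteq U$ be tight with $|W|\ge D$. At most $\sqrt{N/m}$ parts have size at least $\sqrt{mN}$ and, by greediness, $W$ has fewer than $\sqrt{mN}$ vertices outside them. So one of them contains $m$ vertices of $W$. For the first such part $Z$, \eqref{greedy} gives $|W\setminus Z|\le\sqrt{mN}+2m\le D/2$. Hence each vertex to be counted has at least $D/2$ neighbours in some part not containing it.

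Fix a part $Z=Z_i$ with $|Z|\ge D/2\ge3m$, and note that $i\le N/|Z|$. The tight set $Z^*$ contains at least $2m$ vertices of $Z$. By \eqref{greedy}, it has fewer than $m$ vertices in each earlier part and fewer than $2m$ in the later parts together. So
\[
|(Z^*\cap U)\setminus Z|\le2mN/|Z|\le8mN|Z|/D^2.
\]
For $p=D/(2|Z|)$ we have $p^2|Z|>\kappa m$. By Lemma~\ref{outside}, at most $4\kappa m|Z|^2/D^2$ vertices outside $Z\cup Z^*$ have $D/2$ neighbours in $Z$. Summing over the parts completes the proof.
\end{proof}

Let $\ell=\log n$ and $\delta=\ell^{-3}$, and write $f\lesssim g$ if $f\le\ell^{O_t(1)}g$. Given $U$ of size $N$, let $d(x)$ be the degree of $x$ in $F_U$. Call $x$ \emph{sparse} if its $F_U$-neighbourhood is $\delta$-sparse. Then
\begin{equation}\label{nonsparse}
\sum_{x\text{ not sparse}}d(x)^2\lesssim mN^2.
\end{equation}
This is trivial for the vertices with $d(x)\le\ell^{10}\sqrt{mN}$. For each dyadic range of larger degrees it follows from Lemmas~\ref{ghs} and~\ref{rare}.

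Let $\lambda(k)$ be the least $\lambda\ge m$ such that $e(F_U)\le\sqrt\lambda\,|U|^{3/2}$ whenever $|U|\le k$. The next two lemmas give a recurrence for this non-decreasing function.

\begin{lemma}\label{squares}
If $|U|=N$, then $\sum_{x\in U}d(x)^2\lesssim\lambda(N)N^2$.
\end{lemma}

\begin{proof}
Let $X$ be the set of sparse vertices with $\Delta\le d(x)<2\Delta$, and let $q=|X|/N$. By \eqref{nonsparse} it suffices to show that $|X|\Delta^2\lesssim\lambda(N)N^2$. This is clear if $q\Delta\le\ell m$, so suppose otherwise.

Form $U'\subseteq U$ by keeping each vertex independently with probability $q$. Call $x\in X$ good if its $F_U$-neighbours in $U'$ form a $320\delta$-sparse set of size at least $q\Delta/2$. By the inequalities of Chebyshev and Markov, each $x$ is good with probability at least $0.9$. So in some outcome $|U'|\le2|X|$ and at least half of $X$ is good. A tight set contains at most half of these neighbours of a good vertex. Hence
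\[
|X|q\Delta/16\le e(F_{X\cup U'})\le\sqrt{\lambda(N)}\,(3|X|)^{3/2},
\]
which gives $|X|\Delta^2=O(\lambda(N)N^2)$.
\end{proof}

\begin{lemma}\label{rec}
For all $y\ge1$ we have $\lambda(my)\lesssim\lambda(my^{1-1/(2t)})$.
\end{lemma}

\begin{proof}
Sets of size at most $m$ satisfy the required bound trivially. By monotonicity it is enough to take $U$ of size $N=my$, put $k=my^{1-1/(2t)}$, and show that $e(F_U)\lesssim\sqrt{\lambda(k)}\,N^{3/2}$.

Use Lemma~\ref{orient} to orient $F_U$ so that each vertex has at most $100m$ out-neighbours in each part. Then $e(F_U)$ is the sum of the in-degrees, and the vertices of in-degree less than $d(x)/4$ contribute at most half of this sum. The vertices which are not sparse, or have $d(x)\le\ell^2m$, contribute $\lesssim\sqrt m\,N^{3/2}$, by \eqref{nonsparse} and Cauchy--Schwarz. For any other vertex, at least half of the ordered $t$-tuples in its $F_U$-neighbourhood form independent $t$-sets. An independent $t$-set has at most $r$ common neighbours. So at most $2r(N/k)^t\le2\sqrt{mN}$ of these vertices have $d(x)>k$, and they contribute at most $2\sqrt m\,N^{3/2}$.

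Call the remaining vertices \emph{typical}. A typical vertex is sparse, has in-degree at least $d(x)/4$, and satisfies $\ell^2m<d(x)\le k$. By Cauchy--Schwarz it remains to prove that
\begin{equation}\label{typical}
\sum_{x\text{ typical}}d(x)^2\lesssim\lambda(k)N^2.
\end{equation}

Fix a typical $x$, let $P$ be its $F_U$-neighbourhood, and let $d=|P|$. Consider the greedy partition of $P$. For some $z$, there is a set $L$ of at least $d/(8\ell)$ in-neighbours of $x$ which all lie in parts of size in $[z,2z)$. There are at most $d/z$ such parts. Since $P$ is $\delta$-sparse, every part has size at most $\max\{m,2\sqrt\delta d\}=o(|L|)$, and $L$ spans $o(|L|^2)$ edges. So at least $|L|^2/2$ pairs $(v,w)\in L^2$ are non-adjacent and lie in different parts.

A common neighbour in $P$ of such a pair is a common neighbour in $F_P$, or else lies in the part of $v$ or of $w$. By Lemmas~\ref{orient} and~\ref{squares}, the sum of $|S(vw)\cap P|$ over these pairs is at most
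\[
\sum_{u\in P}\deg_{F_P}(u)^2+2\,(d/z)^2\cdot2z\cdot400mz\lesssim\lambda(k)d^2.
\]
Hence there is $\mu$, independent of $x$ and with $100m\le\mu\lesssim\lambda(k)$, such that at least $|L|^2/4\ge d^2/(256\ell^2)$ of the pairs have $|S(vw)\cap P|\le\mu$. We say that $x$ \emph{owns} these pairs.

Let $X$ be the set of owners of a given pair $(v,w)$. It lies in $S(vw)$, so it is tight. It consists of out-neighbours of $v$, so it has at most $100m$ vertices in each part of the partition of $U$. Therefore $G[X]$ has maximum degree at most $100m+\mu\le2\mu$, and tightness gives $|X|\le4\mu$. Summing over all pairs proves \eqref{typical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Trivially $\lambda(2m)=m$. Applying Lemma~\ref{rec} $O_t(\log\log n)$ times gives
\[
e(F_{V(G)})\le\sqrt m\,n^{3/2}e^{O_t((\log\log n)^2)}.
\]
The parts of size less than $2m$ contain at most $n\min\{m,n\}\le\sqrt m\,n^{3/2}$ edges in total.

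In any other part $Z$, (T1) provides more than $r$ vertices which each miss at most $\eta|Z|$ vertices of $Z$. Two of them form a missing edge $e$, and so $(1-2\eta)|Z|\le|S(e)|<R(t,r)$. These parts therefore contain at most
\[
\tfrac12(1-2\eta)^{-2}\,\psi\bigl(\tfrac{R(t,r)}n\bigr)n^2\le\bigl(\tfrac12+\eps\bigr)\,\psi\bigl(\tfrac{R(t,r)}n\bigr)n^2
\]
edges. Since $m=O_{t,\eps}(r^{j-1+\eps})$, the theorem follows.
\end{proof}

\end{document}
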